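\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ID}{\mathbb{D}^{1,2}}
\newcommand{\IL}{\mathbb{L}^{1,2}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}

\title{BSDE with time delayed generators:\\ $L^p$-solutions from one contraction, and path regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

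\begin{abstract}
\noindent
We give a short proof of the theorem of \cite{DRZ} on existence and uniqueness of $L^p$-solutions to backward stochastic differential equations with time delayed generators. The proof is a single contraction for the driver process, measured in $L^1$ in time. It uses no It\^o formula, exponential weights or a priori estimates, and its smallness condition is weaker than the original one. The same iteration yields the $L^2$-path regularity theorem of that paper. We show that the representation formula on which the original proof of the latter rests is false, and we provide a substitute.
\end{abstract}

\section*{Introduction}

In the backward stochastic differential equations (BSDE) of \cite{PP}, the generator sees only the present value of the solution. \cite{DIa,DIb} let it depend on the past. They showed that such \emph{delay BSDE} can have no solution or several, and that they are well posed in $L^2$ when the horizon or the Lipschitz constant is small. \cite{DRZ} extended well-posedness to $L^p$, $p>2$. This result, their Theorem~2.14, is the basis of their $L^p$-theory and is our main subject.

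The original proof applies It\^o's formula to $e^{\beta t}|Y_t|^2$. The delay produces integrals over all of $[0,T]$, which are absorbed in a three-step a priori estimate. Further arguments show that the Picard iterates are integrable and converge. \cite{ROA} simplified this, in a slightly different setting, by removing the weights. They still use It\^o's formula, two a priori estimates and an iteration in $L^2$. Another route to solvability for small Lipschitz constants is Theorem~3.1 of \cite{CN}, on general backward equations. Its proof solves a forward equation by one fixed point argument, finds a terminal variable by a second, and then matches fixed points with solutions.

We take the driver process $F$ as the only unknown and give it the norm $\|\int_0^T|F_s|\,\ud s\|_{L^p}$. In this norm the delay is controlled by Tonelli's theorem, $Y$ by Jensen's inequality, and $Z$ by a classical martingale inequality whose short proof we include. Adding these bounds gives a contraction with constant
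\[
\kappa_p=\alpha\sqrt K\,\big(T+\sqrt{pT/2}\,\big),
\]
where $\sqrt K$ is the Lipschitz constant and $\alpha$ is the larger mass of the two delay measures. We need $\kappa_p<1$, and the original hypotheses force $\kappa_p<1/4$. The idea of iterating on the finite variation part of $Y$ instead of on $(Y,Z)$ is due to \cite{LLQ}, who work in $L^2$ with a supremum norm. Our contribution to this theorem is the choice of norm and the observation that it gives the full $L^p$-statement at once.

The last theorem of \cite{DRZ}, Theorem~4.4, extends the $L^2$-regularity of \cite{Zhang} to forward-backward systems with delay (delay FBSDE). It is derived there from the formula $Z_t=\nabla Y_t(\nabla X_t)^{-1}\sigma(t,X_t)$, which fails in the presence of a delay (Remark~\ref{rem:false}). We therefore prove this theorem too. As in \cite{EPQ} and \cite{DIb}, we take Malliavin derivatives of the Picard iterates. As in \cite{MZ} and \cite{Zhang}, we factor out $(\nabla X_u)^{-1}\sigma(u,X_u)$. The additional step is to bound the remaining factor in a Sobolev space in the variable $u$. Differentiability of $(Y,Z)$ in the initial condition is neither used nor reproved.

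Section~\ref{sec:prelim} collects three inequalities and Section~\ref{sec:Lp} proves the main theorem from them. Sections~\ref{sec:fbsde} and~\ref{sec:reg} concern path regularity only. Statements of \cite{DRZ} are numbered as in the revised arXiv version.

\section{Preliminaries}\label{sec:prelim}

Fix $T>0$ and $p\ge2$. Let $W$ be a $d$-dimensional Brownian motion with augmented filtration $(\cF_t)$. We write $\E_t=\E[\,\cdot\,|\cF_t]$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega,\cF_T,\IP)$. Matrices carry the Hilbert--Schmidt norm. The spaces $\cS^p$, $\cH^p$ and $\cA^p$ consist of the predictable processes for which, respectively,
\[
\|\varphi\|_{\cS^p}=\Big\|\sup_{t\le T}|\varphi_t|\Big\|_p,\qquad
\|\varphi\|_{\cH^p}=\Big\|\Big(\int_0^T|\varphi_t|^2\ud t\Big)^{1/2}\Big\|_p,\qquad
\|\varphi\|_{\cA^p}=\Big\|\int_0^T|\varphi_t|\,\ud t\Big\|_p
\]
is finite. Weights $e^{\beta t}$ would give equivalent norms. In the Banach spaces $\cH^p$ and $\cA^p$ we identify processes that agree $\ud t\otimes\ud\IP$-a.e. Every measurable adapted process has a predictable representative in this sense. The inequalities of Cauchy--Schwarz and Minkowski give
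\begin{equation}\label{eq:norms}
\|\varphi\|_{\cA^p}\le\sqrt T\,\|\varphi\|_{\cH^p}\le T\sup_{t\le T}\|\varphi_t\|_p .
\end{equation}

\subsubsection*{Delays}

Processes are extended by zero to negative times. For a finite measure $\rho$ on $[-T,0)$ with mass $|\rho|$, put $(\varphi\cdot\rho)(t)=\int\varphi_{t+v}\,\rho(\ud v)$. Since $\int_0^T|\varphi_{t+v}|\,\ud t\le\int_0^T|\varphi_t|\,\ud t$ for $v<0$, Tonelli's theorem gives
\begin{equation}\label{eq:delay}
\|\varphi\cdot\rho\|_{\cA^p}\le|\rho|\,\|\varphi\|_{\cA^p}.
\end{equation}

\subsubsection*{Martingale integrands}

For $\eta\in L^2$, let $\cZ(\eta)\in\cH^2$ be the unique process with $\eta=\E\eta+\int_0^T\cZ_s(\eta)\,\ud W_s$. The map $\cZ$ is linear. Here $\eta$ may take values in a separable Hilbert space, since one can represent each coordinate. The next inequality is classical, and the proof is the Garsia--Neveu argument; see \cite{Garsia}.

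\begin{lemma}\label{lem:Z}
For $\eta\in L^p$ we have $\|\cZ(\eta)\|_{\cH^p}\le\sqrt{p/2}\,\|\eta\|_p$.
\end{lemma}

\begin{proof}
Let $A_t=\int_0^t|\cZ_s(\eta)|^2\ud s$. For a stopping time $\tau\le T$, It\^o's isometry gives
\[
\E_\tau[A_T-A_\tau]=\E_\tau|\eta|^2-|\E_\tau\eta|^2\le\E_\tau|\eta|^2 .
\]
Taking $\tau=0$ settles $p=2$. Let $q=p/2>1$ and $\tau=\inf\{t:A_t>\lambda\}\wedge T$, where $\lambda>0$. Integrating over $\{\tau<T\}=\{A_T>\lambda\}$ yields $\E(A_T-\lambda)^+\le\E[|\eta|^2\1_{\{A_T>\lambda\}}]$. Now integrate against $q(q-1)\lambda^{q-2}\ud\lambda$ over $(0,n)$. With $B=A_T\wedge n$ we obtain
\[
\E B^q\le q\,\E\big[|\eta|^2B^{q-1}\big]\le q\,\|\eta\|_p^2\,\|B\|_q^{q-1}.
\]
Thus $\|B\|_q\le q\|\eta\|_p^2$, and we let $n\to\infty$.
\end{proof}

\section{$L^p$-solutions of BSDE with time delayed generators}\label{sec:Lp}

\subsection{The equation}

We study
\begin{equation}\label{eq:bsde}
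Y_t=\xi+\int_t^Tf\big(s,(Y\cdot\alpha_y)(s),(Z\cdot\alpha_z)(s)\big)\,\ud s-\int_t^TZ_s\,\ud W_s,\qquad 0\le t\le T,
\end{equation}
under the following assumptions.
\begin{itemize}
\item[(H0)] $\alpha_y,\alpha_z$ are deterministic finite measures on $[-T,0)$, and $\alpha=|\alpha_y|\vee|\alpha_z|$.
\item[(H1)] $\xi\in L^p$ takes values in $\R^m$.
\item[(H2)] $f:\Omega\times[0,T]\times\R^m\times\R^{m\times d}\to\R^m$ is measurable and adapted, and $\ud t\otimes\ud\IP$-a.e.
\[
|f(t,y,z)-f(t,y',z')|^2\le K\big(|y-y'|^2+|z-z'|^2\big)\quad\text{for all }y,y',z,z'.
\]
\item[(H3)] $f(\cdot,0,0)\in\cA^p$.
\end{itemize}
\cite{DRZ} assume $f(\cdot,0,0)\in\cH^p$, which implies (H3) by \eqref{eq:norms}. Their convention that $f$ vanishes at negative times plays no role.

\subsection{Existence and uniqueness}

\begin{theorem}\label{thm:main}
Let $p\ge2$, assume (H0)--(H3), and suppose that
\[
\kappa_p:=\alpha\sqrt K\,\big(T+\sqrt{pT/2}\,\big)<1 .
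\]
Then \eqref{eq:bsde} has exactly one solution $(Y,Z)$ in $\cS^p\times\cH^p$.
\end{theorem}

\begin{proof}
Let $F\in\cA^p$. By martingale representation, the equation $Y_t=\xi+\int_t^TF_s\,\ud s-\int_t^TZ_s\,\ud W_s$ has the unique square integrable solution
\begin{equation}\label{eq:linear}
Y^F_t=\E_t\Big[\xi+\int_t^TF_s\,\ud s\Big],\qquad Z^F=\cZ\Big(\xi+\int_0^TF_s\,\ud s\Big).
\end{equation}
It lies in $\cS^p\times\cH^p$ by Doob's inequality and Lemma~\ref{lem:Z}. Conversely, for every $(Y,Z)\in\cS^p\times\cH^p$ the process $f(\cdot,Y\cdot\alpha_y,Z\cdot\alpha_z)$ lies in $\cA^p$, by (H2), (H3), \eqref{eq:norms} and \eqref{eq:delay}. So the solutions of \eqref{eq:bsde} are exactly the pairs $(Y^F,Z^F)$ for which $F$ is a fixed point of
\[
\Phi:\cA^p\to\cA^p,\qquad\Phi(F)=f\big(\cdot,Y^F\cdot\alpha_y,Z^F\cdot\alpha_z\big).
\]
For $F,F'\in\cA^p$, Jensen's inequality and Lemma~\ref{lem:Z} applied to \eqref{eq:linear} give
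\[
\|Y^F_t-Y^{F'}_t\|_p\le\|F-F'\|_{\cA^p},\qquad
\|Z^F-Z^{F'}\|_{\cH^p}\le\sqrt{p/2}\,\|F-F'\|_{\cA^p}.
\]
Hence, by (H2), \eqref{eq:delay} and \eqref{eq:norms},
\[
\|\Phi(F)-\Phi(F')\|_{\cA^p}
\le\alpha\sqrt K\big(\|Y^F-Y^{F'}\|_{\cA^p}+\|Z^F-Z^{F'}\|_{\cA^p}\big)
\le\kappa_p\|F-F'\|_{\cA^p}.
\]
Banach's fixed point theorem completes the proof.
\end{proof}

\subsection{The original compatibility condition}

It remains to check that Theorem~\ref{thm:main} covers every case of the original theorem. Only the definitions of the original constants are needed. Let $p>2$ and $L=K\alpha$, and for $\beta>0$ let $\tilde\alpha$ be the larger of $\int e^{-\beta v}\alpha_y(\ud v)$ and $\int e^{-\beta v}\alpha_z(\ud v)$. Theorem~2.14 of \cite{DRZ} assumes that, for some $\beta,\gamma>0$, three numbers $D_1,D_2,D_3$ are positive and
\begin{equation}\label{eq:old}
2^{p/2-1}C_p\,(LT\tilde\alpha)^{p/2}\max\{1,T^{p/2}\}<1 .
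\end{equation}
Here $D_2=1-\tilde\alpha L/\gamma$, and $D_3$ is also $1$ minus nonnegative terms, so $D_2,D_3\in(0,1]$. The constant is $C_p=\max\{C_p^1+C_p^3,\,C_p^2+C_p^4\}$, where $C^1_p>0$ and, with a certain $\gamma_3>0$,
\begin{align*}
C_p^3&=2D_3^{-1}\Big(\frac p{p-2}\Big)^{p/2}D_2^{-p/2}
\Big[2^{p/2}+\big(2^{3p-2}d_{p/2}^2D_2^{-p/2}+2^{3p/2-1}\gamma_3\big)\\
&\hspace{5.5cm}\times\Big(2^{p-2}+2^{3p/2-2}\Big(\frac{\tilde\alpha L}{\gamma-\tilde\alpha L}\Big)^{p/2}\Big)\Big],\\
d_{p/2}&=m^{p/2+1}\Big(\frac p{p-1}\Big)^{p^2/2}\Big(\frac{p(p-1)}2\Big)^{p/2}.
\end{align*}

\begin{corollary}\label{cor:old}
The hypotheses of Theorem~2.14 of \cite{DRZ} imply $\kappa_p<1/4$. In particular, that theorem follows from Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
We have $d_{p/2}\ge(p^2/2)^{p/2}\ge p^{p/2}$, so $C_p\ge C_p^3\ge2^{4p-3}d_{p/2}^2\ge(4p)^p$. Since $\tilde\alpha\ge\alpha$, condition \eqref{eq:old} gives $16p^2K\alpha^2T\max\{1,T\}<1$. Therefore
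\[
\kappa_p^2=K\alpha^2T\big(\sqrt T+\sqrt{p/2}\,\big)^2\le2pK\alpha^2T\max\{1,T\}<\frac1{8p}<\frac1{16}.\qedhere
\]
\end{proof}

\section{Decoupled delay FBSDE}\label{sec:fbsde}

\subsection{The system}

We now consider
\begin{equation}\label{eq:fbsde}
\begin{aligned}
X_t&=x+\int_0^tb(s,X_s)\,\ud s+\int_0^t\sigma(s,X_s)\,\ud W_s,\\
Y_t&=g(X_T)+\int_t^Tf\big(s,\Theta(s)\big)\,\ud s-\int_t^TZ_s\,\ud W_s,
\end{aligned}
\end{equation}
where $x\in\R^d$ and $\Theta=(X\cdot\alpha_x,\,Y\cdot\alpha_y,\,Z\cdot\alpha_z)$. For the rest of the paper we assume:
\begin{itemize}
\item[(F0)] $\alpha_x,\alpha_y,\alpha_z$ are deterministic finite measures on $[-T,0)$, and still $\alpha=|\alpha_y|\vee|\alpha_z|$.
\item[(F1)] $g:\R^d\to\R^m$ is $C^1$ with bounded derivative.
\item[(F2)] $f$ is deterministic, measurable and $C^1$ in $(x,y,z)$. Each of $\nabla_xf,\nabla_yf,\nabla_zf$ has norm at most $\sqrt{K/3}$, and $\int_0^T|f(s,0,0,0)|^2\ud s<\infty$.
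\item[(F3)] $b$ and $\sigma$ are continuous, and $C^1$ in $x$ with bounded derivatives.
\end{itemize}
These follow from the standing assumptions of \cite{DRZ}. Since $X\in\cS^q$ for all $q$, the backward equation satisfies (H0)--(H3) for every exponent.

\subsection{Malliavin derivatives}

Let $D$ be the Malliavin derivative, $\ID$ its domain in $L^2$, and $\IL=L^2([0,T];\ID)$. Let $J=\nabla X$ solve the linearized forward equation with $J_0=I$, and put
\[
\Sigma_u=J_u^{-1}\sigma(u,X_u).
\]
We use four standard facts, none of which involves a delay or a BSDE. They can be found in Sections~1.2, 1.3, 2.2 and~2.3 of \cite{Nualart}; for (M1) see also \cite{IdR}.
\begin{itemize}
\item[(M1)] For every $q\ge2$, the processes $X,J,J^{-1}$ are continuous, lie in $\cS^q$, and have increments $O(|t-s|^{1/2})$ in $L^q$. Moreover $X_t\in\ID$ and $D_uX_t=\1_{\{u\le t\}}J_t\Sigma_u$.
\item[(M2)] If $\eta\in\ID$ and $\phi$ is $C^1$ with bounded derivative, then $\phi(\eta)\in\ID$ and $D\phi(\eta)=\nabla\phi(\eta)D\eta$. Also, $D$ commutes with Bochner integrals in $\ID$.
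\item[(M3)] If $\eta\in\ID$, then $\E_r\eta\in\ID$ and $D_u\E_r\eta=\1_{\{u\le r\}}\E_rD_u\eta$.
\item[(M4)] If $\eta\in\ID$, then $\cZ(\eta)\in\IL$, $D_u\cZ_r(\eta)=0$ for $u>r$, and for a.e.\ $u$
\[
D_u\eta=\cZ_u(\eta)+\int_u^TD_u\cZ_r(\eta)\,\ud W_r .
\]
\end{itemize}
In matrix products involving derivatives, the $d$ components of an integrand against $W$ are stacked vertically.

Let $V$ be the Hilbert space of absolutely continuous matrix valued functions on $[0,T]$ with
\[
|G|_V^2=|G(T)|^2+T\int_0^T|G'(u)|^2\ud u<\infty .
\]
The size of the matrices will be clear from the context. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:sobolev}
|G(u)|\le\sqrt2\,|G|_V,\qquad|G(t)-G(s)|\le\sqrt{|t-s|/T}\;|G|_V .
\end{equation}
For $p>2$, we say that $G\in L^p(\Omega;V)$ \emph{represents} $\eta$ if $\eta\in\ID$ and $D_u\eta=G(u)\Sigma_u$ holds $\ud u\otimes\ud\IP$-a.e.

\begin{lemma}\label{lem:represent}
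Let $G$ represent $\eta$, and put $M_r=\E_rG$ and $Q=\cZ(G)$. Then, almost everywhere,
\[
D_u\E_r\eta=\1_{\{u\le r\}}M_r(u)\Sigma_u,\qquad
\cZ_u(\eta)=M_u(u)\Sigma_u,\qquad
D_u\cZ_r(\eta)=\1_{\{u\le r\}}Q_r(u)\Sigma_u .
\]
\end{lemma}

\begin{proof}
Evaluation at $u$ is a bounded linear map on $V$, so it commutes with conditional expectations and stochastic integrals. As $\Sigma_u$ is $\cF_u$-measurable, (M3) gives the first identity, and
\[
D_u\eta=G(u)\Sigma_u=M_u(u)\Sigma_u+\int_u^TQ_r(u)\Sigma_u\,\ud W_r .
\]
The integrand is square integrable because $Q\in\cH^p$ with $p>2$ and $\Sigma_u$ has all moments. Comparison with (M4) gives the other two identities.
\end{proof}

The indicators in Lemma~\ref{lem:represent} do not belong to $V$, but integration in $r$ restores the regularity.

\begin{lemma}\label{lem:tail}
If $\Psi\in L^2([0,T];V)$ and $I(u)=\int_u^T\Psi_r(u)\,\ud r$, then $I\in V$ and $|I|_V\le3\sqrt T\,\|\Psi\|_{L^2([0,T];V)}$.
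\end{lemma}

\begin{proof}
Insert $\Psi_r(u)=\Psi_r(r)-\int_u^r\Psi_r'(w)\,\ud w$ and apply Fubini's theorem. This shows that $I$ is absolutely continuous, with $I(T)=0$ and $I'(u)=-\Psi_u(u)+\int_u^T\Psi_r'(u)\,\ud r$. By \eqref{eq:sobolev} and Minkowski's inequality,
\[
\sqrt T\,\|I'\|_{L^2}\le\sqrt{2T}\,\|\Psi\|_{L^2([0,T];V)}+\int_0^T|\Psi_r|_V\,\ud r\le(\sqrt2+1)\sqrt T\,\|\Psi\|_{L^2([0,T];V)}.\qedhere
\]
\end{proof}

\section{A representation formula and path regularity}\label{sec:reg}

Throughout this section we assume (F0)--(F3) and
\begin{equation}\label{eq:third}
p>2,\qquad\kappa_p<1/3 .
\end{equation}
The hypotheses of Theorem~4.4 of \cite{DRZ} include those of their Theorem~2.14, so they imply \eqref{eq:third} by Corollary~\ref{cor:old}. We do not need their further assumptions that $m=1$, that $\sigma$ is elliptic and that $f(\cdot,0,0,0)$ is bounded. Constants $C$ may change from line to line and depend only on $p$ and the data.

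\subsection*{The representation formula}

\begin{theorem}\label{thm:rep}
There is $G\in L^p(\Omega;V)$ such that, with $M_t=\E_tG$, the solution of \eqref{eq:fbsde} satisfies
\begin{equation}\label{eq:rep}
Z_t=M_t(t)\,\Sigma_t\qquad\ud t\otimes\ud\IP\text{-a.e.}
\end{equation}
\end{theorem}

\begin{proof}
Let $F^0=0$ and $F^{n+1}=\Phi(F^n)$, with $\Phi$ from the proof of Theorem~\ref{thm:main}. Let $Y^n,Z^n,\Theta^n$ be the processes associated with $F^n$, and put $\eta^n_t=g(X_T)+\int_t^TF^n_s\,\ud s$. Then $Y^n_t=\E_t\eta^n_t$, $Z^n=\cZ(\eta^n_0)$, and $Z^n\to Z$ in $\cH^p$.

We construct by induction $G^n_t$ representing $\eta^n_t$, jointly measurable in $(t,\omega)$, such that $R_n=\sup_t\|G^n_t\|_{L^p(\Omega;V)}$ is finite. For $n=0$, take the constant function $G^0_t(u)=\nabla g(X_T)J_T$.

Given $G^n$, let $P$ be a predictable version of $r\mapsto\E_rG^n_r$, and let $Q=\cZ(G^n_0)$. By \eqref{eq:norms} and Lemma~\ref{lem:Z}, applied to $V$-valued variables,
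\begin{equation}\label{eq:PQ}
\|P\|_{\cH^p}\le\sqrt T\,R_n,\qquad\|Q\|_{\cH^p}\le\sqrt{p/2}\,R_n .
\end{equation}
By (M1) and Lemma~\ref{lem:represent},
\[
\big(D_uX_r,\,D_uY^n_r,\,D_uZ^n_r\big)=\1_{\{u\le r\}}\big(J_r\Sigma_u,\,P_r(u)\Sigma_u,\,Q_r(u)\Sigma_u\big).
\]
These are square integrable in $(u,r,\omega)$ by H\"older's inequality, so $X,Y^n,Z^n\in\IL$. By (M2), $\Theta^n$ and $F^{n+1}=f(\cdot,\Theta^n)$ lie in $\IL$ as well, and we may differentiate $\eta^{n+1}_t$ under the integral signs. After the substitution $r=s+v$ in the delay integrals, this gives $D_u\eta^{n+1}_t=G^{n+1}_t(u)\Sigma_u$ with
\begin{align*}
G^{n+1}_t(u)&=\nabla g(X_T)J_T+\int_u^T\big[a^x_{t,r}J_r+a^y_{t,r}P_r(u)+a^z_{t,r}Q_r(u)\big]\,\ud r,\\
a^j_{t,r}&=\int\1_{[t,T]}(r-v)\,\nabla_jf\big(r-v,\Theta^n(r-v)\big)\,\alpha_j(\ud v),\qquad j\in\{x,y,z\}.
\end{align*}
The matrices $a^j_{t,r}$ are jointly measurable, do not depend on $u$, and have norm at most $\sqrt K|\alpha_j|$. Applying Lemma~\ref{lem:tail} for each $\omega$ and then \eqref{eq:PQ}, we find
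\[
R_{n+1}\le R_0+3\sqrt{KT}\big(|\alpha_x|\,\|J\|_{\cH^p}+\alpha\|P\|_{\cH^p}+\alpha\|Q\|_{\cH^p}\big)\le C+3\kappa_pR_n .
\]
This completes the induction and, by \eqref{eq:third}, shows that $\sup_nR_n<\infty$.

Since $L^p(\Omega;V)$ is reflexive, a subsequence of $(G^n_0)$ converges weakly to some $G$. By \eqref{eq:sobolev} and H\"older's inequality, $(\Lambda U)_t=(\E_tU)(t)\,\Sigma_t$ defines a bounded linear map $\Lambda:L^p(\Omega;V)\to\cH^2$. Lemma~\ref{lem:represent} says that $Z^n=\Lambda G^n_0$. Passing to the weak limit gives $Z=\Lambda G$.
\end{proof}

\begin{remark}\label{rem:false}
Theorem~4.2 of \cite{DRZ} asserts \eqref{eq:rep} with $\nabla Y_t$, the derivative in the initial condition $x$, in place of $M_t(t)$. This is false. Take $d=m=1$, $T=2$, $X=x+W$, $g=0$ and $f(t,x,y,z)=\varepsilon x$, and let all three delay measures be the unit mass at $-1$. The hypotheses hold for small $\varepsilon>0$. For $0<t<1$,
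\[
Y_t=\varepsilon\,\E_t\int_0^1X_r\,\ud r=\varepsilon\int_0^tX_r\,\ud r+\varepsilon(1-t)X_t .
\]
Thus $Z_t=\varepsilon(1-t)$, whereas $\nabla Y_t\,\Sigma_t=\varepsilon$. Formula \eqref{eq:rep} holds with $G(u)=\varepsilon(1-u)^+$. The reason for the discrepancy is that a change of $x$ moves the path before time $u$, which a delayed generator sees, while $D_u$ does not.
\end{remark}

\begin{corollary}\label{cor:cont}
The process $Z$ has a continuous version in $\cS^p$, and $\|Y_t-Y_s\|_p\le C|t-s|^{1/2}$.
\end{corollary}

\begin{proof}
Condition \eqref{eq:third} also holds for some $\bar p>p$, and by uniqueness the solutions for $p$ and $\bar p$ coincide. So we may take $G\in L^{\bar p}(\Omega;V)$. The martingale $M=\E G+\int_0^\cdot\cZ(G)\,\ud W$ is continuous in $V$. By \eqref{eq:sobolev}, the right side of \eqref{eq:rep} is continuous and bounded by $\sqrt2\sup_t|M_t|_V\sup_t|\Sigma_t|$. This bound is in $L^p$ by the inequalities of Doob and H\"older. Now (F2) gives $f(\cdot,\Theta)\in\cH^p$, and the Burkholder--Davis--Gundy inequality yields
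\[
\|Y_t-Y_s\|_p\le|t-s|^{1/2}\big(\|f(\cdot,\Theta)\|_{\cH^p}+C\|Z\|_{\cS^p}\big).\qedhere
\]
\end{proof}

\subsection*{$L^2$-regularity}

For a partition $\pi:0=t_0<\dots<t_N=T$ with mesh $|\pi|$, put
\[
\bar Z_{t_i}=\frac1{t_{i+1}-t_i}\,\E_{t_i}\int_{t_i}^{t_{i+1}}Z_t\,\ud t .
\]
The next result contains Theorem~4.4 of \cite{DRZ}. Its proof adapts to \eqref{eq:rep} the three-term splitting used there and in \cite{IdR}.

\begin{theorem}\label{thm:L2}
Assume in addition that $|\sigma(t,x)-\sigma(s,x)|\le C(1+|x|)|t-s|^{1/2}$. Then, for every partition $\pi$,
\[
\max_{0\le i<N}\ \sup_{t_i\le t\le t_{i+1}}\E|Y_t-Y_{t_i}|^2+\sum_{i=0}^{N-1}\E\int_{t_i}^{t_{i+1}}|Z_t-\bar Z_{t_i}|^2\ud t\le C|\pi| .
\]
\end{theorem}

\begin{proof}
Corollary~\ref{cor:cont} bounds the first term. For the second, take the version of $Z$ given by \eqref{eq:rep} and put $Q=\cZ(G)$. The variable $\bar Z_{t_i}$ minimizes $\E\int_{t_i}^{t_{i+1}}|Z_t-\zeta|^2\ud t$ over $\zeta\in L^2(\cF_{t_i})$, so we may replace it by $Z_{t_i}$. For $s=t_i\le t\le t_{i+1}$,
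\[
Z_t-Z_s=M_t(t)(\Sigma_t-\Sigma_s)+\big(M_t(t)-M_t(s)\big)\Sigma_s+\int_s^tQ_r(s)\Sigma_s\,\ud W_r .
\]
By (M1) and the assumption on $\sigma$, the increments of $\Sigma$ are $O(|t-s|^{1/2})$ in every $L^q$. Hence \eqref{eq:sobolev} and H\"older's inequality bound the second moments of the first two terms by $C|\pi|$. With It\^o's isometry for the third,
\[
\E|Z_t-Z_{t_i}|^2\le C|\pi|+C\,\E\Big[\sup_{u\le T}|\Sigma_u|^2\int_{t_i}^{t_{i+1}}|Q_r|_V^2\,\ud r\Big].
\]
Integrating in $t$ and summing over $i$ gives the bound
\[
CT|\pi|+C|\pi|\,\E\Big[\sup_{u\le T}|\Sigma_u|^2\int_0^T|Q_r|_V^2\,\ud r\Big].
\]
The expectation is finite because $Q\in\cH^p$ with $p>2$ and $\Sigma\in\cS^q$ for every $q$.
\end{proof}

\begin{thebibliography}{13}

\bibitem[Cheridito and Nam(2017)]{CN}
P.~Cheridito and K.~Nam.
\newblock BSE's, BSDE's and fixed-point problems.
\newblock \emph{Ann. Probab.}, 45(6A):3795--3828, 2017. arXiv:1410.1247.

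\bibitem[Delong and Imkeller(2010a)]{DIa}
{\L}.~Delong and P.~Imkeller.
\newblock Backward stochastic differential equations with time delayed generators -- results and counterexamples.
\newblock \emph{Ann. Appl. Probab.}, 20(4):1512--1536, 2010a.

\bibitem[Delong and Imkeller(2010b)]{DIb}
{\L}.~Delong and P.~Imkeller.
\newblock On Malliavin's differentiability of BSDE with time delayed generators driven by Brownian motions and Poisson random measures.
\newblock \emph{Stochastic Process. Appl.}, 120(9):1748--1775, 2010b.

\bibitem[dos Reis et~al.(2011)]{DRZ}
G.~dos Reis, A.~R\'eveillac, and Jianing Zhang.
\newblock FBSDE with time delayed generators: $L^p$-solutions, differentiability, representation formulas and path regularity.
\newblock \emph{Stochastic Process. Appl.}, 121(9):2114--2150, 2011. arXiv:1008.1149.

\bibitem[El~Karoui et~al.(1997)]{EPQ}
N.~El~Karoui, S.~Peng, and M.~C. Quenez.
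\newblock Backward stochastic differential equations in finance.
\newblock \emph{Math. Finance}, 7(1):1--71, 1997.

\bibitem[Garsia(1973)]{Garsia}
A.~M. Garsia.
\newblock \emph{Martingale Inequalities: Seminar Notes on Recent Progress}.
\newblock W.~A. Benjamin, 1973.

\bibitem[Imkeller and dos Reis(2010)]{IdR}
P.~Imkeller and G.~dos Reis.
\newblock Path regularity and explicit convergence rate for BSDE with truncated quadratic growth.
\newblock \emph{Stochastic Process. Appl.}, 120(3):348--379, 2010. Corrigendum, 120(11):2286--2288.

\bibitem[Liang et~al.(2011)]{LLQ}
G.~Liang, T.~Lyons, and Z.~Qian.
\newblock Backward stochastic dynamics on a filtered probability space.
\newblock \emph{Ann. Probab.}, 39(4):1422--1448, 2011.

\bibitem[Ma and Zhang(2002)]{MZ}
J.~Ma and Jianfeng Zhang.
\newblock Path regularity for solutions of backward stochastic differential equations.
\newblock \emph{Probab. Theory Related Fields}, 122:163--190, 2002.

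\bibitem[Nualart(2006)]{Nualart}
D.~Nualart.
\newblock \emph{The Malliavin Calculus and Related Topics}.
\newblock Springer, second edition, 2006.

\bibitem[Pardoux and Peng(1990)]{PP}
E.~Pardoux and S.~Peng.
\newblock Adapted solution of a backward stochastic differential equation.
\newblock \emph{Systems Control Lett.}, 14(1):55--61, 1990.

\bibitem[Ren et~al.(2021)]{ROA}
Y.~Ren, J.~M. Owo, and A.~Aman.
\newblock $L^p$-solutions of backward stochastic differential equations with time-delayed generators.
\newblock Preprint, arXiv:2110.00754, 2021.

\bibitem[Zhang(2004)]{Zhang}
Jianfeng Zhang.
\newblock A numerical scheme for BSDEs.
\newblock \emph{Ann. Appl. Probab.}, 14(1):459--488, 2004.

\end{thebibliography}

\end{document}
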